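\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\fg{\mathfrak g}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\fm{\mathfrak m}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Torus actions of defect at most two]{Complex manifolds with torus actions of defect at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishida classified the compact connected complex manifolds $M$ with an effective holomorphic action of a compact torus $G$ such that $\dim G+\dim G_x=\dim_\R M$ for some $x$. We prove a structure theorem under the weaker hypothesis $\dim G+\dim G_x\geq\dim_\R M-2$. It covers every effective action of $(S^1)^{n-1}$ with a fixed point on a compact complex $n$-manifold. There are three cases. The manifold is the quotient of a toric variety by a vector group; or it is bimeromorphic to a family of Ishida's manifolds over a curve; or it is obtained from a locally toric fibration over an elliptic curve by adding divisors of two explicit types, modelled on Hopf and parabolic Inoue surfaces. Any number of divisors of each type can occur on a threefold.
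\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Throughout the paper, a compact torus $G$ acts effectively by biholomorphisms on a compact connected complex manifold $M$ of complex dimension $n$. The action extends to a holomorphic action of $G^\C$. We put
\[
 s:=\max_{x\in M}\dim G_x,\qquad \delta:=2n-\dim G-s,
\]
and call the nonnegative integer $\delta$ the \emph{defect}. The actions of defect zero are the \emph{maximal} actions of Ishida \cite{I}. Extending his work with Karshon \cite{IK}, he proved that in this case $M$ is the quotient $X(\Delta)/H$ of a nonsingular toric variety by a vector group $H\subset G^\C$.

Our aim is to describe $M$ when $\delta\leq2$, without any K\"ahler, algebraic or cohomological assumption. The following actions of defect two show what has to be expected. In them $0<|\alpha|<1$.

\begin{exam}[nondiagonal Hopf surface]\label{exam:1}
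Let $M$ be the quotient of $\C^2\setminus\{0\}$ by $(z_1,z_2)\mapsto(\alpha z_1+z_2,\alpha z_2)$. Its automorphism group $(\C^*\times\C)/\Z$ has an open orbit. The maximal compact subgroup is a $2$-torus with finite isotropy groups. So $M$ has an action of defect two and no maximal action.
\end{exam}

\begin{exam}[families over a curve]
A complete nonsingular algebraic variety with an algebraic torus action of complexity one has defect two. So does a holomorphic principal bundle over a compact curve whose group is a compact complex torus.
\end{exam}

\begin{exam}[diagonal Hopf surface and parabolic Inoue surface]\label{exam:3}
Let $E=\C^*/\alpha^\Z$. The Hopf surface $(\C^2\setminus\{0\})/\alpha^\Z$, with $S^1$ acting on the first coordinate, compactifies the trivial line bundle on $E$ by an elliptic curve. A parabolic Inoue surface \cite{In,O} compactifies a line bundle of degree $-1$ on $E$ by a nodal rational curve, equivariantly for scalar multiplication. In both cases the projection to $E$ has no meromorphic extension.
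\end{exam}

If $\Delta$ is a fan in $\fg\times\R_{\geq0}$, we write $(t,z)$ for the points of the torus $G^\C\times\C^*$ of $X(\Delta)$. Then $z$ is a holomorphic function on $X(\Delta)$. All fans below are nonsingular, and all isomorphisms are equivariant.

\begin{theo}[See also Theorems \ref{theo:fibred}, \ref{theo:open} and \ref{theo:elliptic}]\label{intro:main}
If $\delta\leq1$, then $G$ is contained in a torus which acts maximally on $M$. If $\delta=2$, exactly one of the following holds.
\begin{enumerate}
\item $G^\C$ has an open orbit, and $M\cong X(\Delta)/H$ for a finite fan $\Delta$ and a vector group $H$ acting freely and properly. The group $H$ lies either in the torus of $X(\Delta)$, or in the product of a root subgroup and its centralizer in that torus.
\item An equivariant modification of $M$ has an invariant holomorphic map onto a curve. On a general fibre, $G$ is contained in a torus which acts maximally. Thus the general fibres are Ishida's manifolds.
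\item Every invariant meromorphic function is constant. There are a nonempty invariant normal crossing divisor $D$, an elliptic curve $E$, an invariant holomorphic surjection $\pi\colon M\setminus D\to E$ and a vector group $H\subset G^\C$ with the following properties. Over a small disc around any $e\in E$, the map $\pi$ is isomorphic to $z\colon X(\Delta_e)/H\to\C$ over a disc around $0$, where $\Delta_e$ is a finite fan in $\fg\times\R_{\geq0}$. Each connected component of $D$ has an invariant neighbourhood of one of two types.

\emph{Hopf type:} $X(\Delta')/H'$. Here $\Delta'$ is a finite fan for a torus $G'\supset G$ of dimension $\dim G+2$, the group $H'\subset G'^\C$ is a vector group, $E=G'^\C/H'G^\C$, and $D$ is given by the rays not contained in $\fg$.

\emph{Inoue type:} $X(\Delta')/(H\times\langle\gamma\rangle)$. Here $\gamma(t,z)=(\lambda(z)bt,\alpha z)$ with $0\neq\lambda\in\Hom(S^1,G)$, $b\in G^\C$ and $0<|\alpha|<1$. The fan $\Delta'$ in $\fg\times\R_{\geq0}$ is $\gamma$-invariant and finite modulo $\gamma$. We have $D=\{z=0\}$ and $E=\C^*/\alpha^\Z$.
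\end{enumerate}
\end{theo}

By Example \ref{exam:1}, the bound $\delta\leq1$ in the first assertion is sharp. The actions of $(S^1)^{n-1}$ with a fixed point fall under (2) or (3), and in the latter case $M\setminus D$ is algebraic (Corollary \ref{coro:fixed}).

Case (2) comes from a statement valid for every defect. Let $\tau$ be the transcendence degree of the field of $G$-invariant meromorphic functions on $M$.

\begin{theo}[See also Theorem \ref{theo:fibred}]
We have $\delta\geq2\tau$. If equality holds, then an equivariant modification of $M$ fibres over a projective manifold of dimension $\tau$, and the general fibres admit maximal torus actions.
\end{theo}

Case (3) contains much more than products with the surfaces of Example \ref{exam:3}.

\begin{theo}[See also Theorem \ref{theo:examples}]
For any integers $m_0,m_1\geq0$, not both zero, there is a threefold in case {\rm(3)}, with $G=(S^1)^2$ having a fixed point, for which $D$ has $m_0$ components of Hopf type and $m_1$ of Inoue type.
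\end{theo}

Subsequent work on Ishida's manifolds, such as \cite{U,KP}, studies their geometry and keeps the maximality hypothesis. Complexity one is well understood for algebraic actions \cite{KKMS,AH} and has been studied in depth for Hamiltonian ones \cite{KT}. In the complex analytic category, the closest result we know is Hausen's classification of compact $\C^*$-surfaces \cite{H}, and we claim nothing new for $n=2$. The toric description of Inoue surfaces is due to Oda \cite{O}; see \cite{IOPR} for constructions in higher dimension. The last step in case (1) is an analytic counterpart of the theorem of Arzhantsev and Kotenkova \cite{AK} that normal algebraic embeddings of $(\C^*)^r\times\C$ are toric.

We use Ishida's theorem as an ingredient, and we borrow from \cite{IK,I} the idea of passing from one smallest orbit to the next. In our setting this step leads to a transversely holomorphic flow on a $3$-manifold, to which the classification of Brunella and Ghys \cite{Br,G1} applies. We then show that all of $M$ has been reached by counting ends, a device which goes back to Borel \cite{Bo} for homogeneous spaces.

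Section \ref{sec:local} contains local lemmas and the case $\delta\leq1$. Sections \ref{sec:fibred} and \ref{sec:open} treat cases (2) and (1). Case (3) occupies Sections \ref{sec:rankone}--\ref{sec:gluing}. Section \ref{sec:examples} gives the threefolds and states what remains open.

\section{Structure around orbits}\label{sec:local}
Dimensions of complex objects are complex dimensions. A point $x$, and its orbit $Gx$, are \emph{extremal} if $\dim G_x=s$. We write $p\colon\fg^\C\to\fg$ for the real part. We use Ishida's theorem in the following form, also for actions with finite kernel.

\begin{theo}[\cite{I}]\label{theo:I}
Suppose that $\delta=0$, and let $\fh\subset\fg^\C$ be the kernel of the infinitesimal action. Then $M\cong X(\Delta)/\exp\fh$, and $q\colon\fg\to\fg/p(\fh)$ maps $\Delta$ bijectively onto a complete fan. There are finitely many $G^\C$-orbits. The closed ones are the extremal orbits, and they correspond to the maximal cones $\{v\in\fg_x\mid\text{all weights at $x$ are nonnegative on $v$}\}$.
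\end{theo}

The next lemma is Koenigs' linearization with parameters.

\begin{lemm}\label{lemm:koenigs}
Let $\gamma\in\Aut(M)$ fix a compact submanifold $Y$ pointwise and act on its normal bundle $N_Y$ by a constant $\alpha$ with $0<|\alpha|<1$. Then the basin of attraction of $Y$ is biholomorphic to $N_Y$, equivariantly for all automorphisms which preserve $Y$ and commute with $\gamma$.
\end{lemm}
\begin{proof}
In coordinates $(y,w)$ with $Y=\{w=0\}$, we have $\gamma(y,w)=(y+O(|w|),\alpha w+O(|w|^2))$. So $(y\circ\gamma^k,\alpha^{-k}w\circ\gamma^k)$ converges near $Y$. The limit is a map to $N_Y$ which is independent of the coordinates, is biholomorphic near $Y$, and conjugates $\gamma$ to $\alpha$. The conjugacy extends it to the basin.
\end{proof}

Extending the usual terminology to any codimension, we call a component $Y$ of the fixed set of a subtorus $S_Y$ \emph{characteristic} if its codimension is $\dim S_Y$. Its \emph{rank} is $s-\dim S_Y$. The normal weights of $S_Y$ form a lattice basis, so Lemma \ref{lemm:koenigs} applies to an element of $S_Y^\C$. We therefore regard $N_Y$ as an open subset of $M$.

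For $y\in M$, the space $W_y:=T_yM/T_y(G^\C y)$ is a faithful representation of $G_y$. Linearizing $G_y$, we embed a neighbourhood of $0\in W_y$ as a transversal to the orbit. If $\fm\subset\fg^\C$ is a complement to the isotropy algebra, then $(m,w)\mapsto\exp(m)w$ is a chart at $y$. We take coordinates $w_i$ which diagonalize $G_y$. Put
\[
 \nu(y):=\dim G^\C y+\dim G_y,
\]
and let $d$ be the largest dimension of a $G^\C$-orbit.

\begin{lemm}\label{lemm:nu}
Let $A$ be the effective quotient of $G^\C$.
\begin{enumerate}
\item $\nu$ is lower semicontinuous, its sublevel sets are analytic, and $\nu\leq d$.
\item $\dim G+\dim G_y\leq2\nu(y)$, with equality if and only if $G^\C y=Gy$.
\item If $\nu(y)=n$, then $G_y$ is connected and $A_y=G_y^\C$. If moreover $Ay$ is compact, then the maximal compact subgroup of $A$ acts maximally.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $S=G_y^0$. The chart shows that $\dim G^\C y'\geq\dim\fm+\dim S-\dim S_{y'}$ for $y'$ near $y$, so $\nu(y')\geq\nu(y)$. The sublevel sets are thus closed and constructible, hence analytic. The generic value of $\nu$ is $d$. This proves (1). Part (2) restates $\dim_\R Gy\leq\dim_\R G^\C y$.

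If $\nu(y)=n$, then $G_y$ is the whole diagonal torus of $W_y$, and $Ay$ is open in a characteristic submanifold $Y$. An element of $A_y$ acts diagonally on the fibre of $N_Y$ at $y$, so it agrees there with an element of $G_y^\C$. This fibre meets an open orbit, whence $A_y=G_y^\C$. If $Ay$ is compact, the maximal compact subgroup $K$ is transitive on it, because $A_y$ is connected. Then $\dim K+\dim K_y\geq 2\dim Ay+2\dim G_y=2n$.
\end{proof}

\begin{prop}\label{prop:one}
If $\nu=n$ at all extremal points, then the maximal compact subgroup of $A$ acts maximally. This is the case if $\delta\leq1$.
\end{prop}
\begin{proof}
Let $x$ be extremal. The component of the fixed set of $G_x^0$ through $x$ consists of extremal points, and every $A$-orbit in it is open in it. So it is one compact orbit, and Lemma \ref{lemm:nu}(3) applies. If $\delta\leq1$, then $2\nu\geq2n-1$ at extremal points.
\end{proof}

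Suppose that $\nu(y)=n-1$. Then $G_y$ has codimension one in the diagonal torus of $W_y$. So it is the kernel of a character $w^a=\prod w_i^{a_i}$, where $a\neq0$ is unique up to sign. We call $y$ \emph{mixed} if $a$ has entries of both signs. Otherwise we take $a\geq0$ and put $z:=w^a$.

All resolutions below are functorial \cite{BM}, hence equivariant. By Borel's fixed point theorem, a subtorus fixing $x$ also fixes a point above $x$ in the blow-up of an invariant ideal. In particular such modifications preserve $\delta$.

\begin{lemm}\label{lemm:mixed}
If $\delta=2$, then $M$ has a smooth equivariant modification of defect two without mixed extremal points.
\end{lemm}
\begin{proof}
At a mixed extremal point with $a_ia_j<0$, the set $\{w_i=w_j=0\}$ is part of a component of the fixed set of a circle. The induced action on this component is maximal. Let $\mathcal B$ be the union of these finitely many components. By Theorem \ref{theo:I}, every point of $\mathcal B$ can be moved by $G^\C$ arbitrarily close to an extremal point of $\mathcal B$, which is again mixed.

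For $y\in\mathcal B$ write $a=a^+-a^-$, with $a^\pm\geq0$ of disjoint supports. The ideal $(w^{a^+},w^{a^-})$ is generated by all $G_y$-semi-invariant germs of the weight of $w^{a^+}$, so it is intrinsic. At a nearby point of $\mathcal B$, the vector $a$ is replaced by its restriction to the vanishing coordinates. Hence these ideals form an invariant coherent ideal with zero set $\mathcal B$. Blow it up and resolve. An extremal point upstairs lies over an extremal point $x$. If $x\in\mathcal B$, one of $w^{\pm a}$ is there a nonconstant holomorphic germ invariant under $\fm$ and $G_x$. No such germ exists at a mixed point.
\end{proof}

A \emph{piece of rank $r$} is a space homeomorphic to the product of $\R^r$ and a compact connected space.

\begin{lemm}\label{lemm:ends}
Let $\cX$ be a locally compact Hausdorff space and let $Z\subset\cX$ be compact. Suppose that $\cX\setminus Z$ is a finite disjoint union of pieces $O$, and that each $\overline O\setminus O$ lies in the union of $Z$ and the pieces of smaller rank. If the pieces of rank one are relatively compact and no piece of higher rank is closed, then $\cX$ is compact.
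\end{lemm}
\begin{proof}
Let $Z_r$ be the union of $Z$ and the pieces of rank at most $r$. Then $Z_1$ is compact. Suppose that $r\geq2$ and that $Z_{r-1}$ is compact, with a compact neighbourhood $B$. Let $O$ have rank $r$. Then $O\cap\partial B=\overline O\cap\partial B$ is compact, while $O\cap B$ is not relatively compact in $O$. Since $O$ has one end, $O\setminus B$ is relatively compact in $O$. So $Z_r$ is compact.
\end{proof}

\section{Invariant meromorphic functions}\label{sec:fibred}
The field of invariant meromorphic functions is finitely generated. It is algebraically closed in the field of all meromorphic functions, since $G$ is connected. After a modification it is therefore induced by an invariant surjection $f\colon\widetilde M\to B$ with connected fibres, where $B$ is a projective manifold of dimension $\tau$.

\begin{theo}\label{theo:fibred}
We have $\delta\geq2(n-d)\geq2\tau$. If $\delta=2\tau$, then on each fibre of $f$ outside a proper analytic subset of $B$, the group $G$ is contained in a torus which acts maximally.
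\end{theo}
\begin{proof}
The inequalities follow from Lemma \ref{lemm:nu} and $d\leq n-\tau$. Suppose that $\delta=2\tau>0$. Then the general fibre has dimension $d$, and $\dim G+s=2d$.

Choose a holomorphic disc $c\colon\D\to\widetilde M$ centred at an extremal point such that, for $\zeta\neq0$, the point $c(\zeta)$ has trivial isotropy in $G$ and lies over a regular value of $f$. Pull $f$ back to $\D\setminus\{0\}$ by $f\circ c$, and take the closure in $\D\times\widetilde M$. Resolve it so that the central fibre has smooth components. We obtain a proper family $\mathcal M\to\D$ whose central fibre $\mathcal M_0$ is connected and contains an extremal point.

No circle fixes a component of $\mathcal M_0$, since the invariant function $\zeta$ would then vanish identically. So the action on any component containing an extremal point is maximal. By Theorem \ref{theo:I}, each component meeting this one also contains an extremal point. Hence all components have maximal actions, and every orbit in $\mathcal M_0$ has an extremal point in its closure.

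By semicontinuity, $\nu\geq d$ on $\mathcal M_0$ and on the nearby fibres. Thus $f(\{\nu<d\})$ is a proper analytic subset of $B$. Proposition \ref{prop:one} applies to the general fibres outside it.
\end{proof}

For $\delta=2$ there are thus three mutually exclusive possibilities: $d=n$; or $\tau=1$; or $d=n-1$ and $\tau=0$. We have just shown that the second is case (2) of Theorem \ref{intro:main}.

\section{Actions with an open orbit}\label{sec:open}
Suppose that $\delta=2$ and $d=n$. We identify the open orbit with the effective quotient $A$ of $G^\C$. We replace $G$ by the maximal compact subgroup of $A$. If the defect drops, Proposition \ref{prop:one} and Theorem \ref{theo:I} describe $M$. So we assume that it is still two.

The Maurer--Cartan form $\theta$ of $A$ is dual to the fundamental vector fields. Hence it is a closed meromorphic $1$-form on $M$ with values in $\fa$.

\begin{prop}\label{prop:line}
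There is a line $\C\xi\subset\fa$ such that $\theta$ modulo $\C\xi$ has at most simple poles.
\end{prop}
\begin{proof}
We may pass to a modification and assume that no extremal point is mixed. Call an extremal point $x$ \emph{special} if $\nu(x)=n-1$. Special points exist by Proposition \ref{prop:one}. They satisfy $Ax=Gx$ and $\dim\fa_x=\dim W_x=s+1$.

\emph{Step 1: the local form.} Some $\xi\neq0$ in $\fa_x$ acts nilpotently on $W_x$. Otherwise $\fa_x$ would act as the algebra of all diagonal matrices in some basis. By Lemma \ref{lemm:koenigs} applied to $Gx$, the group $A_x$ would act faithfully on $W_x$. It would then contain a compact torus of dimension $s+1$, which is impossible. Counting dimensions gives
\begin{equation}\label{eq:sum}
 \fa=\fg\oplus\sqrt{-1}\fg_x\oplus\C\xi.
\end{equation}
The field $\xi$ is invariant under $\fm$ and $G_x$, vanishes at $x$, and is nilpotent there. Its power series therefore has the form
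\[
 \xi=z\Big(\sum c_j(z)\,\partial/\partial m_j+\sum g_i(z)\,w_i\,\partial/\partial w_i\Big).
\]
Since there is an open orbit, $\xi(z)$ is a unit times $z^{k+1}$ for some $k\geq1$. Let $\theta_0$ be a combination of the $dm_j$ and $dw_i/w_i$ with constant coefficients which agrees with $\theta$ on the fields of $\fm\oplus\fg_x^\C$. Then $\theta-\theta_0$ is a multiple of $dz$. Evaluating it on $\xi$ gives
\begin{equation}\label{eq:theta}
 \theta=\theta_0+z^{-k-1}\big(c\,\xi+O(z)\big)\,dz,\qquad c\neq0.
\end{equation}
Near $x$, the orbits are the coordinate strata, and $\{\nu<n\}=\{z=0\}$.

\emph{Step 2: propagation.} Let $Z$ be the connected component of $\{\nu<n\}$ containing $x$. An irreducible component of $Z$ through a special point is a hypersurface whose resolution has a maximal action. So each orbit in it has a special point in its closure. By connectedness this holds throughout $Z$. In particular $Z$ has normal crossings and contains finitely many special orbits.

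On a branch $\{w_i=0\}$ of $Z$, the kernel of the action of $\fa$ is $\C\xi$, the kernel of the action of $G$ has order $a_i$, and $\theta$ has a pole of order $ka_i+1$. Hence $\C\xi$ and $k$ are the same at all special points of $Z$.

The orbits which have such a point in their closure are finite in number and form an open set. By Lemma \ref{lemm:nu}(3) and \eqref{eq:sum}, those outside $Z$ are pieces of rank $s+2-\dim G_y\geq2$. By Lemma \ref{lemm:ends} this open set is compact, so it is $M$. It remains to show that $k=1$.

\emph{Step 3: polyhedra.} Let $\fh\subset\fg^\C$ be the preimage of $\C\xi$, and let $q\colon\fg\to V:=\fg/p(\fh)$ be the quotient map. At a special point $x$, let $\lambda_i\in\Hom(S^1,G)$ be the period of $\theta$ around $\{w_i=0\}$. The pair $(\lambda_i,a_i)$ depends only on the irreducible hypersurface of $M$ containing this branch. On $\fg_x=\{v\mid\sum a_iv_i=0\}$, the map $v\mapsto\sum v_i\lambda_i$ is the inclusion into $\fg$. Consider the polyhedron
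\begin{equation}\label{eq:poly}
 \Big\{\sum v_i\,q(\lambda_i)\ \Big|\ v_i\geq0,\ \sum a_iv_i=1\Big\}\subset V.
\end{equation}
Its vertices correspond to the branches with $a_j>0$. Its tangent cone at a vertex is the image of the maximal cone which $x$ defines in the fan of the corresponding normalized component of $Z$. The images of these fans are complete. So the polyhedra sharing any given face cover a neighbourhood of its relative interior.

The union of the finitely many polyhedra is therefore open and closed, and equals $V$. One of them has an $s$-dimensional recession cone. At the corresponding point $x$, only one $a_i$ is nonzero.

This $x$ lies on a characteristic submanifold $F$ of rank zero, and $z$ is a topological coordinate on $F/G$ near $x$. By \eqref{eq:sum}, the open orbit of $F$ modulo $G$ is $A/GS_F^\C\cong\C\xi$. By \eqref{eq:theta}, the change of coordinates is $z\mapsto c'z^{-k}+o(|z|^{-k})$ with $c'\neq0$. It is injective, and it maps small circles to curves of winding number $-k$. Hence $k=1$.
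\end{proof}

\begin{theo}\label{theo:open}
If $\delta=2$ and $d=n$, then case {\rm(1)} of Theorem \ref{intro:main} holds.
\end{theo}
\begin{proof}
Map $L:=G^\C\times\C$ onto $A$ by $(t,u)\mapsto t\exp(u\xi)$. Both groups have $G$ as maximal compact subgroup, so the kernel $H$ is a vector group.

Let $f_j$ be local equations of the branches of the hypersurface $M\setminus A$, and let $\lambda_j$ be the periods of $\theta$ around them. Locally the identity map of $A$ is $\prod\lambda_j(f_j)\exp\phi$, where $\phi$ is meromorphic. By Proposition \ref{prop:line}, $\phi$ is holomorphic modulo $\C\xi$. So $L\to A$ has local sections $(t,u)$ such that $t\prod\lambda_j(f_j)^{-1}$ extends holomorphically and $u$ extends meromorphically. Two such sections differ by a holomorphic map to $H$, and translations by $L$ preserve this class of sections. They define an $L$-equivariant principal $H$-bundle $X\to M$ extending $L\to A$. We show that $X$ is toric.

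Consider a general point of a boundary hypersurface of $X$, with local equation $f$. Write $t=\lambda_j(f)t'$, and let $l_j\geq0$ be the pole order of $u$.

If $l_j>0$, choose $f$ with $u=f^{-l_j}$. Then $f$ is invariant and $t'$ is equivariant under $\fg^\C$, so $(t',f)$ are coordinates.

If $l_j=0$, then $\lambda_j\neq0$, since otherwise the point would have an open orbit. Choose a character $\chi$ with $\langle\chi,\lambda_j\rangle>0$, and choose $f$ with $\chi(t)=f^{\langle\chi,\lambda_j\rangle}$. Then $t'\in\ker\chi$, and $(t',u,f)$ are coordinates for the same reason.

In both cases the one-parameter subgroup $\mu_j=(\lambda_j,-l_j)$ of the torus $\mathbb T:=\{(t,u)\mid u\neq0\}$ is generated by $f\,\partial/\partial f$. In particular $u\,\partial/\partial u$ is holomorphic in codimension one, hence on $X$.

Give $X$ an $H$-invariant Hermitian metric. It is complete, and the orbit maps $H\to X$ are quasi-isometries, because $M$ is compact. An element $h\in H$ changes $u\,\partial/\partial u$ by $\pm u(h)\,\partial/\partial u$, and $\partial/\partial u$ is bounded. So $u\,\partial/\partial u$ has at most linear growth and is complete. Thus $\mathbb T$ acts on $X$.

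The complement $X\setminus\mathbb T$ consists of the hypersurfaces above and the closure of $\{u=0\}$, for which we put $\mu_0=(0,1)$. Each is fixed pointwise by the circle $\mu_j$, with normal weight one, and a character $\chi$ vanishes on it to order $\langle\chi,\mu_j\rangle$. Linearizing these circles shows that the hypersurfaces through a point cross normally, and that their $\mu_j$ are part of a lattice basis.

The characters of a dual basis are local coordinates at that point: some are equations of the hypersurfaces, and the others are equivariant units. They map the complement of the remaining hypersurfaces equivariantly to an affine toric variety. This map is injective on $\mathbb T$, is locally biholomorphic, and reaches the closed orbit. So it is an isomorphism. As $X$ is Hausdorff, the cones form a fan $\Delta$, and $X=X(\Delta)$. Finally, $\partial/\partial u$ generates a root subgroup whose centralizer in $\mathbb T$ is $G^\C$.
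\end{proof}

\section{Characteristic submanifolds of rank one}\label{sec:rankone}
In Sections \ref{sec:rankone}--\ref{sec:gluing} we assume that $\delta=2$, $d=n-1$ and $\tau=0$. Until the last step we also assume that no extremal point is mixed.

The generic isotropy algebra defines an invariant meromorphic map to a Grassmannian. It is therefore a constant $\fh\subset\fg^\C$, which acts trivially. As $\fh\cap\fg=0$, the group $H:=\exp\fh$ is a closed vector group. From now on we put
\[
 A:=G^\C/H,\qquad q\colon\fg\to V:=\fg/p(\fh).
\]
Then $\dim A=n-1$, and multiplication by $\sqrt{-1}$ identifies $V$ with $A/G\cong\R^s$. At an extremal point, Lemma \ref{lemm:nu} gives $\nu(x)=n-1$ and $Ax=Gx$, whence $A_x=G_x^\C$. We have $s\geq1$, since otherwise $M/G$ would be a curve.

By the theorem of Jouanolou and Ghys \cite{G2}, a singular holomorphic foliation of codimension one on a compact connected complex manifold has only finitely many invariant compact irreducible hypersurfaces, unless it has a nonconstant meromorphic first integral. So \emph{$M$ has only finitely many $A$-invariant compact irreducible hypersurfaces}.

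Call $y$ \emph{tame} if $\nu(y)=n-1$ and $y$ is not mixed. Then $\fa_y=\fg_y^\C$. The transversal at $y$ identifies a neighbourhood of $Gy$, which we call a \emph{tube}, with a neighbourhood of $G/G_y$ in $A\times_{G_y^\C}W_y$. All points of a tube are tame, and $z$ generates the invariant holomorphic germs at each of them. The level sets of the functions $z$ thus fit together into \emph{leaves}. A leaf has its own locally compact topology, and a holonomy group consisting of germs in $z$.

Let $x$ be extremal. We say that the finitely many $A$-orbits which meet $\{z=0\}$ in a tube at $x$ are \emph{adjacent} to $x$.

\begin{lemm}\label{lemm:adjacent}
If $Ay$ is adjacent to $x$, then $A_y=G_y^\C$, so $Ay$ is a piece of rank $s-\dim G_y$. Suppose that this rank is one, and let $Y$ be the component of the fixed set of $G_y^0$ containing $y$. Then either $Y$ is characteristic of rank one, or $Y$ consists of $Ay$ and two extremal orbits.
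\end{lemm}
\begin{proof}
Each branch of $\{z=0\}$ in $W_x$ is contracted to $0$ by a one-parameter subgroup of $G_x^\C$. Hence $A_y\subset A_x=G_x^\C$, and the first assertion can be read off from $W_x$. In rank one, $Y$ has codimension $s-1$ or $s$. In the second case the action on $Y$ is maximal and its complete fan is one-dimensional.
\end{proof}

A closed leaf is \emph{hyperbolic} if its holonomy has derivative of modulus different from one.

\begin{theo}[Brunella \cite{Br}, Ghys \cite{G1}]\label{theo:BG}
An oriented transversely holomorphic foliation of dimension one on a closed connected $3$-manifold has one of the following properties.
\begin{enumerate}
\item Every leaf is recurrent in both directions, and no closed leaf is hyperbolic.
\item There is exactly one closed leaf. It is not hyperbolic, and all leaves tend to it in both directions.
\item There are exactly two closed leaves. They are hyperbolic, and all other leaves run from one to the other.
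\end{enumerate}
\end{theo}

This is read off from their list. The Seifert fibrations, linear flows on the $3$-torus and strong stable foliations of hyperbolic torus bundles are Riemannian, and satisfy (1). Suspensions of elliptic, parabolic and loxodromic M\"obius maps satisfy (1), (2) and (3), respectively. The same holds for the flows on $S^3$ and its quotients defined by a singularity in the Poincar\'e domain which is, respectively, linear with real ratio, nonlinearizable or nondiagonalizable, or linear with nonreal ratio. The transversely affine flows on $S^2\times S^1$ satisfy (3).

Let $Y$ be characteristic of rank one. Its points are tame, by Lemma \ref{lemm:nu}(2), and $a_i=0$ for the coordinates normal to $Y$. The group $A/GS_Y^\C\cong\R$ defines a flow on $Q:=Y/G$. We give $Q$ the following charts.
\begin{itemize}
\item At a nonextremal orbit we use $z$ and the time of the flow.
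\item At an extremal orbit, let $w_1,w_2$ be the coordinates of $W_x$ tangent to $Y$. If $a_2=0$, we use $(z,|w_2|^2)\in\C\times\R_{\geq0}$.
\item If $a_1,a_2>0$, we use $(z,|w_1|^{2a_1}-|w_2|^{2a_2})\in\C\times\R$. There are finitely many such orbits, and we fix one chart at each.
\end{itemize}
The time functions of two tubes differ by a harmonic function of $z$, and off the extremal orbits a nonzero multiple of $\log|w_i|$ is a time function. So the charts are smoothly compatible. They make $Q$ a compact $3$-manifold with an oriented nonsingular transversely holomorphic foliation $z=\mathrm{const}$, transverse to $\partial Q$. The components of $\partial Q$ are the compact Riemann surfaces $F/G$, where $F\subset Y$ is characteristic of rank zero.

\begin{prop}\label{prop:rankone}
Suppose that $Y$ contains an extremal point, or that $Q$ has a hyperbolic closed leaf. Then $Q$ is obtained from a product foliation on $C_Y\times\R$, where $C_Y$ is a compact Riemann surface, by adding at each end either a boundary component $C_Y$ or a hyperbolic closed leaf. If $Y$ contains an extremal point, then $\partial Q\neq\emptyset$.
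\end{prop}
\begin{proof}
Suppose that $\partial Q=\emptyset$. Off the extremal orbits, $G/S_Y$ acts locally freely on $Y$. Choose a connection and project its curvature to the line $V/q(\operatorname{Lie}S_Y)$. By Stokes' theorem, the integrals of this form over small spheres around the extremal orbits add up to zero.

At such an orbit, number the coordinates so that the flow increases $|w_1|$, and put $u_i=w_i^{a_i}$. Up to finite groups, $Y\to Q$ is locally induced from the Hopf map $(u_1u_2,|u_1|^2-|u_2|^2)$. So the integral is a universal nonzero constant times the image of the element of $\fg_x/\operatorname{Lie}S_Y$ with weights $(1,-1)$ on $(u_1,u_2)$. By our numbering, these images are nonzero and all have the same sign. Hence there is no extremal orbit. So $Q$ has a hyperbolic closed leaf and satisfies Theorem \ref{theo:BG}(3). The punctured basin of a hyperbolic closed leaf is the product of an elliptic curve and $\R$, as required.

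Now suppose that $\partial Q\neq\emptyset$. If every leaf starting on $\partial Q$ reaches $\partial Q$ again, then $Q$ is a product. Otherwise apply Theorem \ref{theo:BG} to the double of $Q$, with the orientation of the leaves reversed on the second copy. Some leaf starts on $\partial Q$ and stays in $Q$. It is not recurrent, so it tends to a closed leaf in the interior of $Q$. The mirror image is a second closed leaf, so we are in case (3).

The complement of the two closed leaves is a product $C_Y\times\R$. Each component of $\partial Q$ is an embedded compact transversal in it, hence a graph over $C_Y$. Since $Q$ is connected, it is the solid torus bounded by one such graph.
\end{proof}

By a \emph{family} we mean an invariant open set $P\subset M$ which is a principal $A$-bundle over the complement of a finite set in a compact Riemann surface. We regard two families as equal if they differ by finitely many orbits; their Riemann surfaces are then canonically isomorphic.

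If $F$ is characteristic of rank zero, the generic orbits in $N_F$ form a family over $F/G$. If $Y$ is as in Proposition \ref{prop:rankone}, all but finitely many leaves of $C_Y\times\R$ are single orbits with stabilizer $S_Y^\C$. So the generic orbits in $N_Y$ form a family over $C_Y$. It equals the family of any $F\subset Y$.

\section{Compact leaves}\label{sec:leaves}
Let $y$ be tame. Extend the inclusion $G_y\subset G$ to a homomorphism $\prod\lambda_i$ from the diagonal torus of $W_y$ to $G$, and put $t([g,w]):=g\prod\lambda_i(w_i)$. Then $(t,z)$ identifies $A\times_{G_y^\C}W_y$ with $X(\sigma)/H$, where $\sigma\subset\fg\times\R_{\geq0}$ is spanned by the vectors $(\lambda_i,a_i)$.

Let $\mathcal G$ be the group of germs along $z=0$ of the form
\[
 \gamma(t,z)=(\lambda_\gamma(z)\,u_\gamma(z)\,t,\ h_\gamma(z)),
\]
where $\lambda_\gamma\in\Hom(S^1,G)$, the map $u_\gamma$ is holomorphic with values in $A$, and $h_\gamma$ is an automorphism of $(\C,0)$. A \emph{frame} at $y$ is the germ along $Gy$ of $\gamma\circ(t,z)$ for some $\gamma\in\mathcal G$. Its \emph{cone} is spanned by the vectors $(\lambda_i+a_i\lambda_\gamma,a_i)$. The set of frames is independent of the choices, because the ratio of two maps $t$ is a function of $z$ whose logarithmic derivative has at most a simple pole. Frames restrict to frames at nearby points of the leaf. So they form a principal $\mathcal G$-covering of each leaf.

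Every orbit in $\{|z|<\epsilon\}\subset X(\sigma)/H$ meets the tube, and the generic orbits meet a suitable tube in connected sets. Hence the inverse of a frame extends to an equivariant local biholomorphism
\begin{equation}\label{eq:Psi}
 \Psi\colon X(\sigma)/H\supset\{|z|<\epsilon\}\to M.
\end{equation}
Its restriction to $A\times\{0<|z|\ll1\}$ does not change when the frame is continued along the leaf. If $(\lambda,l)$ is a lattice point in the relative interior of a face of $\sigma$, then
\begin{equation}\label{eq:limit}
 \lim_{\zeta\to0}\Psi(\lambda(\zeta)t,\zeta^lz)
\end{equation}
exists and lies in the image of the stratum of that face.

An \emph{Inoue leaf} is a leaf which contains an extremal point and meets no characteristic submanifold of rank zero.

\begin{prop}\label{prop:inoue}
An Inoue leaf $\cL$ is a compact hypersurface and has a neighbourhood $U_\cL$ of Inoue type. It meets some characteristic submanifold $Y$ of rank one. For each such $Y$, it defines a hyperbolic closed leaf of $Y/G$, and the generic orbits in $U_\cL$ form the family of $Y$.
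\end{prop}
\begin{proof}
\emph{Step 1: compactness.} The extremal orbits in $\cL$ are components of fixed sets of subtori, so they are finite in number. The orbits adjacent to them form an open subset $\cX$ of $\cL$.

Suppose that a characteristic submanifold $Y$ of rank one passes through one of these extremal orbits. The corresponding leaf of $Y/G$ misses the boundary, which is nonempty. By Proposition \ref{prop:rankone} it is a hyperbolic closed leaf. Together with Lemma \ref{lemm:adjacent}, this shows that each orbit of rank one in $\cX$ has extremal orbits at both ends. By Lemma \ref{lemm:ends}, $\cX$ is compact. So $\cL=\cX$ is a compact normal crossing hypersurface. Its normalized components have maximal actions, all with the same subspace $\fh$.

\emph{Step 2: a periodic decomposition of $V$.} Let $\widetilde\cL$ be a component of the covering by frames, and let $\Gamma\subset\mathcal G$ be its group. Orbits and normalized components lift isomorphically, because their quotients by $G$ are simply connected. Each orbit in $\widetilde\cL$ has a cone, hence a polyhedron \eqref{eq:poly}. Glue these polyhedra according to the closure relations. We obtain a connected complex $\mathcal P$ with a map to $V$.

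By Theorem \ref{theo:I}, as in Step 3 of Proposition \ref{prop:line}, the open star of each vertex maps homeomorphically onto an open set. Every point of a polyhedron has $a_iv_i\geq1/(s+1)$ for some $i$, and there are finitely many polyhedra up to translation. So every point of $\mathcal P$ has a ball of fixed radius inside such a star. Thus $\mathcal P\to V$ is a covering, and therefore a homeomorphism.

The group $\Gamma$ permutes the polyhedra freely, and $\gamma$ acts as translation by $q(\lambda_\gamma)$. So $\Gamma$ is identified with a discrete subgroup of $V$.

\emph{Step 3: $\Gamma$ has rank one.} The holonomy group $\{h_\gamma\}$ is infinite. Otherwise the product of the branches of $z$ would be an invariant holomorphic function near $\cL$ with zero set $\cL$. Its nearby level sets would be infinitely many compact invariant hypersurfaces. In particular $\Gamma\neq0$.

Suppose that $\gamma_1,\gamma_2\in\Gamma$ are independent, and write $\lambda_j,u_j,h_j$ for their data. Since $q(\lambda_1)$ and $q(\lambda_2)$ are independent, $(\lambda_1,\lambda_2)\colon(\C^*)^2\to A$ has finite kernel. The relation $\gamma_1\gamma_2=\gamma_2\gamma_1$ gives
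\[
 \lambda_1\Big(\frac{h_2(z)}z\Big)\lambda_2\Big(\frac{h_1(z)}z\Big)^{-1}
 =\frac{u_2(h_1(z))}{u_2(z)}\cdot\frac{u_1(z)}{u_1(h_2(z))}.
\]
At $z=0$ we see that the $h_j'(0)$ are roots of unity. Replace the $\gamma_j$ by powers, so that $h_j'(0)=1$. Suppose that $h_j=z+c_jz^{k+1}+\cdots$ with $(c_1,c_2)\neq0$. Then the left side differs from $1$ at order exactly $k$, while the right side is $1+O(z^{k+1})$. This is impossible, so the original $h_j$ have finite order. If $\Gamma$ had rank at least two, the holonomy would thus be finite. So $\Gamma=\langle\gamma\rangle\cong\Z$.

\emph{Step 4: the neighbourhood.} The images of finitely many polyhedra cover $V/\R q(\lambda_\gamma)$. So one has a recession cone of dimension at least $s-1$, and dimension $s$ is excluded by the definition of an Inoue leaf. At the corresponding extremal point exactly two $a_i$ are nonzero. So this point lies on a characteristic submanifold of rank one.

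Let $Y$ be any such submanifold meeting $\cL$. It contains an extremal point of $\cL$. By Step 1 we may assume that $\alpha:=h_\gamma'(0)$ satisfies $|\alpha|<1$. Linearize $h_\gamma$, and solve $\varphi(z)-\varphi(\alpha z)=\log(u_\gamma(z)/u_\gamma(0))$ by power series. This conjugates $\gamma$ in $\mathcal G$ to the form $(t,z)\mapsto(\lambda(z)bt,\alpha z)$.

The cones of $\widetilde\cL$ and their faces form a fan $\Delta'$. At positive height this follows from Step 2, and at height zero from the uniqueness of the limits \eqref{eq:limit}. The maps \eqref{eq:Psi} satisfy $\Psi\circ\gamma=\Psi$. So they extend to a local biholomorphism $\Psi\colon X(\Delta')/H\to M$. Let $U_\cL$ be its image.

For generic $z$, the orbit $\Psi(A\times\{z\})$ belongs to the family of $Y$, so it is free. Two such orbits coincide only if the values of $z$ are related by the holonomy of the closed leaf of $Y/G$, that is, by a power of $\alpha$. Thus on a dense open set $\Psi$ identifies only points related by $\Gamma$. If two arbitrary points have the same image, the local isomorphism between them agrees on a dense open set with elements of $\Gamma$. By Baire's theorem and analytic continuation, it agrees with a single element. Hence $U_\cL\cong(X(\Delta')/H)/\Gamma$.
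\end{proof}

Applying Propositions \ref{prop:inoue} and \ref{prop:rankone} to the leaf of an extremal point, we see that \emph{a characteristic submanifold of rank zero exists}. In particular $A$ acts effectively.

\begin{defn}
Let $Z$ be a smooth connected compact invariant hypersurface which satisfies the hypothesis of Lemma \ref{lemm:koenigs} for some $\gamma\in A$. Let $A'$ be the group of automorphisms of its basin $U_Z\cong N_Z$ generated by $A$ and the scalars. We call $Z$ a \emph{Hopf divisor} if $A'/A$ is an elliptic curve and the maximal compact subgroup $G'$ of $A'$ acts maximally on $U_Z$.
\end{defn}

In this case $\dim G'=\dim G+2$. By Theorem \ref{theo:I} for $Z$, the line bundle $U_Z$ is covered by the normal bundles of its closed $A'$-orbits. Gluing them along the open orbit, as in \cite[Section 6]{I}, gives $U_Z=X(\Delta')/H'$ with $A'=G'^\C/H'$. The open orbit is a family over $A'/A$.

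\begin{lemm}\label{lemm:hopf}
\begin{enumerate}
\item Let $Y$ be characteristic of rank one. A hyperbolic closed leaf of $Y/G$ lies in an Inoue leaf or in a Hopf divisor, whose family is that of $Y$.
\item Let $Z$ be a Hopf divisor. A ray of $\Delta'$ not contained in $\fg$ defines a hypersurface of $U_Z$ which is open in a Hopf divisor with the same group $A'$ and the same open orbit.
\end{enumerate}
\end{lemm}
\begin{proof}
We first make an observation. Suppose that $\gamma\in A$ fixes a germ of hypersurface pointwise, with normal eigenvalue $\alpha\neq1$ at one of its points. The germ lies in a compact irreducible hypersurface fixed by $\gamma$. Along it the characteristic polynomial of $d\gamma$ is constant. So $d\gamma$ is nowhere the identity there, the hypersurface is smooth, and the normal eigenvalue is $\alpha$ everywhere.

(1) A leaf which meets a characteristic submanifold $F$ of rank zero has trivial holonomy, since distinct points of $F/G$ give distinct generic orbits. So if the closed leaf contains an extremal point, it lies in an Inoue leaf, and Proposition \ref{prop:inoue} applies.

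Otherwise it is $O/G$ for a compact orbit $O=Ay$ with $A_y/G_y^\C\cong\Z$. Choose $\gamma\in A_y$ acting on $T_yY/T_yO$ by $\alpha$, with $|\alpha|<1$. After multiplying $\gamma$ by an element of $S_Y^\C$, we may assume that it fixes the hypersurface $N_Y|_O$ pointwise. Let $Z$ be the smooth compact hypersurface containing $N_Y|_O$.

The scalars on $N_Z$ induced by $A$ form a discrete group containing $\alpha$, so $A'/A$ is an elliptic curve. Lemma \ref{lemm:nu}(3), applied to $O\subset Z$, shows that $G'/S^1$ acts maximally on $Z$. Hence $G'$ acts maximally on $U_Z$. The orbits in $Y$ attracted to $O$ are parametrized both by $C_Y$ and by $A'/A$, so the families agree.

(2) Let $\lambda$ generate the ray. Then $\lambda\colon\C^*\to A'/A$ is a covering, so $\gamma:=\lambda(\alpha)\in A$ for some $\alpha$ with $|\alpha|<1$. The observation gives a smooth compact hypersurface. Its basin contains the open $A'$-orbit and a closed $A'$-orbit of $U_Z$. By the formula in Lemma \ref{lemm:koenigs}, its scalars act as $\lambda$ on the open orbit. Since $A'=A\lambda(\C^*)$, the assertion follows.
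\end{proof}

\section{The map to an elliptic curve}\label{sec:gluing}
A \emph{centre} is a characteristic submanifold of rank zero, a Hopf divisor, or an Inoue leaf. There are finitely many. Each centre $Z$ has a neighbourhood $U_Z$, a hypersurface $D_Z\subset U_Z$, and a holomorphic map $\pi_Z\colon U_Z\setminus D_Z\to C_Z$ extending the projection of its family $P$. In rank zero, $U_Z=N_Z$ and $D_Z=\emptyset$. In the other two cases $D_Z$ is as in Theorem \ref{intro:main}, and $C_Z$ is elliptic. The explicit models show the following.
\begin{enumerate}
\item[(a)] Each fibre of $\pi_Z$ is a connected finite union of tame orbits with $A_y=G_y^\C$. The closure of each of them meets $Z$.
\item[(b)] Off a finite subset of $C_Z$, the domain of $\pi_Z$ is a union of bundles $P_Y:=P/S_Y^\C$. Here $P_Y$ is open in a characteristic submanifold $Y$ which meets $Z$ and every fibre of $\pi_Z$.
\item[(c)] $\pi_Z$ maps every neighbourhood of a point of $D_Z$ onto $C_Z$.
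\end{enumerate}

\begin{theo}\label{theo:elliptic}
If $\delta=2$, $d=n-1$ and $\tau=0$, then case {\rm(3)} of Theorem \ref{intro:main} holds.
\end{theo}
\begin{proof}
We first keep the assumption that no extremal point is mixed.

\emph{Step 1: gluing.} Link two centres if they contain the two ends of some $Y$ as in Proposition \ref{prop:rankone}, or if they are related as in Lemma \ref{lemm:hopf}(2). Linked centres have the same family, and their fibres over any given point lie in the same leaf.

Start from a centre of rank zero and take all centres reached by links. Let $P\to C_0\subset C$ be their common family. We choose the cofinite set $C_0$ to avoid the exceptional points of all these centres and of all the products $C_Y\times\R$ involved. Let $U$ be the union of the $U_Z$, and let $D$ be the union of the Hopf divisors and Inoue leaves reached.

The maps $\pi_Z$ agree on $P$, which is dense in each $U_Z$. By (c) and Lemma \ref{lemm:hopf}(2), we have $D\cap U_Z=D_Z$. So the $\pi_Z$ define a map $\pi\colon U\setminus D\to C$. It also follows that a connected component of $D$ is either an Inoue leaf or a union of Hopf divisors with the same group $A'$. In the second case their basins glue along the open orbit to a neighbourhood of Hopf type.

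\emph{Step 2: extension of $\pi$.} Let $K\subset C_0$ be compact and connected. The set $D\cup\pi^{-1}(K)$ is closed in $U$, and it is the union of $D$ and the pieces $P_Y|_K$. By (a), no piece of positive rank is closed. By Proposition \ref{prop:rankone} and Lemma \ref{lemm:hopf}(1), a piece of rank one tends at both ends to centres which have been reached. So $D\cup\pi^{-1}(K)$ is compact, by Lemma \ref{lemm:ends}.

Consequently $\pi(y)$ approaches $C\setminus C_0$ when $y\in\pi^{-1}(C_0)$ approaches the frontier of this open set in $M\setminus D$. Choose a nonconstant meromorphic function $g$ on $C$ vanishing on $C\setminus C_0$. Extend $g\circ\pi$ by zero. This gives a continuous map $M\setminus D\to\C P^1$, which is holomorphic by Rad\'o's theorem. So the complement of $\pi^{-1}(C_0)$ lies in a proper analytic subset of $M\setminus D$. Since $g$ is finite, $\pi$ extends holomorphically to $M\setminus D$, and the new points map to $C\setminus C_0$.

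As $\tau=0$, the divisor $D$ is nonempty. Hence $E:=C$ is elliptic.

\emph{Step 3: the fibres.} Fix $e\in E$ and put $M_e=\pi^{-1}(e)$. The set $M_e\cup D$ is connected. Indeed, by (c) it is the decreasing intersection of the closures of the connected sets $P|_B$, where $B$ runs over small punctured discs around $e$.

A Hopf divisor contains no extremal point, since its isotropy groups in $G'$ have dimension at most $s$ and contain a circle not in $G$. So a characteristic submanifold $F$ of rank zero misses $D$. The map $\pi$ is nonconstant on $N_F$, hence on $F/G$. It follows that $M_e$ contains finitely many extremal orbits.

Let $\cX$ be the union of $D$, of $M_e\cap U$, and of the orbits adjacent to these extremal orbits. It is open in $M_e\cup D$. By (a) and Lemma \ref{lemm:adjacent}, $\cX\setminus D$ is a finite union of pieces, and those of positive rank are not closed. By Lemma \ref{lemm:adjacent} and Proposition \ref{prop:rankone}, each end of a piece of rank one tends to an extremal orbit or to a hyperbolic closed leaf. Such a leaf lies in $D$, because its holonomy preserves no nonconstant holomorphic germ. By Lemma \ref{lemm:ends}, $\cX$ is compact. So $\cX=M_e\cup D$, and $M_e$ is a finite union of tame orbits.

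By Step 1, $M_e\cap U$ lies in a single leaf. Any other connected component of $M_e$ would be compact and disjoint from $D$, which is impossible. Hence $M_e$ is one leaf.

Take a frame at a point of $M_e\cap U$ whose component $z$ is a coordinate on $E$ at $e$. Its map $\Psi$ trivializes $P$ over a punctured disc. Continuation along a loop in $M_e$ does not change $\Psi$. Since $\Psi$ is injective there, it does not change the frame either. So each orbit in $M_e$ has a well-defined cone. By \eqref{eq:limit}, these cones and their faces form a fan $\Delta_e$.

The maps \eqref{eq:Psi} are generically injective, hence open embeddings, and they send the strata of distinct cones to disjoint sets. Their images contain $M_e$ and, by (b), the nearby fibres. This is the required isomorphism over a disc around $e$.

\emph{Step 4: mixed points do not occur.} Suppose that the original manifold has a mixed extremal point $x$. Apply Steps 1--3 to the modification of Lemma \ref{lemm:mixed}. For $c\in\C^*$, let $O_c$ be the orbit of the generic points of the transversal at $x$ with $w^a=c$. A one-parameter subgroup of $G_x^\C$ contracts the whole transversal to $x$. So an element of $A$ taking one point of it to another lies in $A_x=G_x^\C$, and preserves $w^a$. The orbits $O_c$ are therefore distinct.

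They have dimension $n-1$, so all but finitely many belong to $P$. We obtain an injective holomorphic map from a cofinite subset of $\C P^1$ to $E$. It extends to a nonconstant map $\C P^1\to E$, which is absurd.
\end{proof}

Proposition \ref{prop:one} and Theorems \ref{theo:fibred}, \ref{theo:open} and \ref{theo:elliptic} together prove Theorem \ref{intro:main}.

\begin{coro}\label{coro:fixed}
Suppose that $G=(S^1)^{n-1}$ has a fixed point. Then case {\rm(2)} or {\rm(3)} of Theorem \ref{intro:main} holds. In case {\rm(3)}, $M\setminus D$ is an algebraic variety with an algebraic action of $G^\C$.
\end{coro}
\begin{proof}
Here $\delta=2$ and $d=n-1$, and $H$ is trivial in case (3). The frames of Step 3 extend $P$ to a principal $G^\C$-bundle on $E$, which is algebraic by GAGA. Its local algebraic trivializations differ from the frames by holomorphic maps to $G^\C$, and these act on the models $X(\Delta_e)$. So the models glue algebraically.
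\end{proof}

\section{Threefolds with many Hopf and Inoue divisors}\label{sec:examples}
\begin{theo}\label{theo:examples}
Let $m\geq1$ and $k_1,\dots,k_m\in\{0,1\}$. There is a compact threefold with an action of $G=(S^1)^2$ with fixed points, in case {\rm(3)}, such that $D$ has $m$ connected components. The $j$-th is of Hopf type if $k_j=0$ and of Inoue type if $k_j=1$.
\end{theo}
\begin{proof}
Put $k_0=0$. We choose nonsingular $2$-dimensional cones $\sigma_0,\dots,\sigma_m$ in $\R^2$ meeting only at $0$, and points $p_j\in2\Z^2$. Let $v_j$ be the sum of the primitive generators of $\sigma_j$. We require each of the collections
\[
 \{p_j+\sigma_j\}_j,\qquad\{-p_j-k_jv_j+\sigma_j\}_j
\]
to be pairwise disjoint. To achieve this, note that half-lines tangent to a circle at their distinct endpoints, all turning the same way, are disjoint. They remain disjoint if their endpoints are negated and their directions are kept. Thicken $m+1$ of them to narrow cones, enlarge the circle, and approximate the endpoints by points of $2\Z^2$.

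Take points $e_1,e_2$ of an elliptic curve $E$ whose difference has order two, and put $E_0=E\setminus\{e_1,e_2\}$. Extend $X(\sigma_j)\times E_0$ over $e_1$ and $e_2$ by the toric charts of the cones over $p_j+\sigma_j$ and $-p_j-k_jv_j+\sigma_j$. The result is the sum of the line bundles
\[
 \mathcal O\big(\langle\chi,p_j\rangle(e_2-e_1)+k_je_2\big)\cong L_j:=\mathcal O(k_je_2),
\]
where $\chi$ runs over the basis dual to the generators of $\sigma_j$. Glue the varieties $L_j\oplus L_j$ along $G^\C\times E_0$. Over each point of $E$ the cones form a fan, so the union is separated. Complete it equivariantly \cite{S} and resolve.

For $j\geq1$, blow up the zero section of $L_j\oplus L_j$. This open set becomes a bundle over $\C P^1$ with fibre $L_j$ and group $\C^*$. Example \ref{exam:3} compactifies $L_j^{-1}$ by a curve. Removing the zero section of $L_j^{-1}$ gives a $\C^*$-surface $\widehat L_j$, which is $L_j$ with its zero section replaced by that curve. Replace the fibre $L_j$ by $\widehat L_j$. The result is a compact manifold, and $G$ fixes the zero section of $L_0\oplus L_0$.

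An invariant meromorphic function comes from $E$. It extends across the new divisors only if it is constant. So we are in case (3), and $D$ is the union of the new divisors. The $j$-th contains a fixed point exactly when $k_j=1$, and this determines its type.
\end{proof}

Theorem \ref{intro:main} is a structure theorem, and it stops short of an equivalence of categories like the one in \cite{I}. We have not described the singular fibres in case (2), nor decided which combinatorial data occur in cases (1) and (3).

\begin{prob}
Characterize the collections of fans which occur in case (3).
\end{prob}

Defect four includes every compact complex surface, with the trivial group. One value lies in between.

\begin{prob}
Describe the actions of defect three.
\end{prob}

In defect three the flows of Theorem \ref{theo:BG}(1) and (2) can appear with neither a boundary nor a hyperbolic leaf, and the contraction arguments of Section \ref{sec:leaves} do not apply to them.

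\end{document}
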